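# Affine $sl(2r)$ and $W$-Algebra Structure in Open-Closed String Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

The constraints of Kostov's matrix-vector models with $r$ Chan-Paton colours are known to close with structure functions that depend on the open string field. We show that, once a decoupled field is added, they are the vacuum conditions of an $sl(2r)$ current algebra at level $-r$, and that the Virasoro generator is a composite of the currents. For the target space $A_n$, the constraints of all sites combine into a $2r\times2r$ Miura operator and represent a rectangular $W$-algebra. These $W$-constraints hold at finite $N$ and determine the perturbative partition function. In the planar limit they express the open string disc amplitudes rationally through the closed string ones, at all couplings.

---

The hamiltonians of non-critical string field theories are linear combinations of Schwinger-Dyson (S-D) constraints [2]. For closed strings on a Dynkin diagram, each site carries a Virasoro algebra and the sites together carry a $W$-algebra [3]. Open strings with free ends are obtained by coupling vectors to the matrices [4, 5]. Their constraints were studied for one colour in [6] and for $r$ colours by Avan and Jevicki [7]. Besides a Virasoro algebra and two $sl(r)$ current algebras, there is a further generator whose commutators contain the string fields. Ennyu, Kawabe and Nakazawa [1] derived this structure for $0<c\le1$ from the Fokker-Planck hamiltonian of Kostov's model, following the non-orientable case [8]. They observe that the relations are not a Lie algebra and read them as integrability conditions. A Yangian symmetry of matrix-vector hamiltonians is also known [9], as are $W$-constraints for boundaries created by a vertex operator [10]. To our knowledge, neither a Lie algebra containing all the generators of [1, 7] nor a $W$-algebra for the open string fields of Kostov's chain has been given.

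Here we construct both. We first show that the generators of [1] come from a single affine algebra $\widehat{gl}(2r)$ at each site, for any target space. We then derive $W$-constraints for the $A_n$ chain, prove that they are complete, and use them to reduce the planar open string equations to algebra. The free field realization we meet is of Wakimoto type [11], and the $W$-algebra is that of Arakawa and Molev [12, 13]. What is new is that they govern these string field theories, together with the consequences just listed.

Let $A$ be a hermitian block tridiagonal matrix with $N\times N$ blocks $A_{xx'}$, $1\le x,x'\le n$, and let $V^a$, $a=1,\dots,r$, be complex vectors. The action of [1, 5] is

$$
S={\rm Tr}\Big(\frac12A^2-\frac{g}{3\sqrt N}A^3\Big)+\sum_aV^{a*}\Big(1-\frac{g_B^a}{\sqrt N}A\Big)V^a .\tag{1}
$$

We diagonalize $A_{xx}$, with eigenvalues $a_{xi}$. Put $\sigma_x=(-1)^x$, choose signs $\eta_x$ with $\eta_x\eta_{x+1}=\sigma_x$, and define

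$$
y_{xi}=\sigma_x\Big(\frac12-\frac{g\,a_{xi}}{\sqrt N}\Big),\qquad v^a_{xi}=V^a_{xi},\qquad \bar v^a_{xi}=\frac{\eta_xg^a_B}{\sqrt N}V^{a*}_{xi},\qquad S^{ab}_{xi}=v^a_{xi}\bar v^b_{xi}.
$$

The entry $(A_{x,x+1})_{ij}$ is Gaussian with inverse variance $\sigma_x(y_{xi}-y_{x+1,j})$. Integrating over these entries gives, up to a constant, the weight

$$
\rho=\prod_x\Big[\prod_{i<j}(y_{xi}-y_{xj})^2\prod_ie^{U_x(y_{xi})-{\rm tr}f_x(y_{xi})S_{xi}}\Big]\prod_{x<n}\prod_{i,j}\frac{\exp\frac{{\rm tr}\,S_{xi}S_{x+1,j}}{y_{xi}-y_{x+1,j}}}{y_{xi}-y_{x+1,j}},\tag{2}
$$

where

$$
U_x'=\frac{\sigma_xN}{g^2}\Big(\frac14-y^2\Big),\qquad f_x=\eta_x\sqrt N\,{\rm diag}\Big(\frac1{g_B^a}-\frac1{2g}+\frac{\sigma_xy}{g}\Big).\tag{3}
$$

We add formal polynomial sources to $U_x$ and to the $r\times r$ matrices $f_x$, and write $Z$ for the partition function. The model is defined by its sum over triangulations, that is, as a series in $g,g_B^a=O(\hbar)$. Each $y_{xi}$ is then expanded about $c_x=\sigma_x/2$, and total derivatives of regular functions integrate to zero.

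The closed and open strings are described by the resolvents

$$
W_x(z)=\sum_i\frac1{z-y_{xi}},\qquad \Psi_x(z)=\sum_i\frac{S_{xi}}{z-y_{xi}},
$$

which we set to zero for $x\notin\{1,\dots,n\}$. At each order in $\hbar$ they are rational, with a pole only at $c_x$. Writing $U_x=\varphi_x-\varphi_{x+1}$, we introduce

$$
\varepsilon_x=\varphi_x'+W_x-W_{x-1},\qquad F_x=f_x+\Psi_{x-1}-\Psi_{x+1}.\tag{4}
$$

Consider first one site $x$. We drop its label and put $\varepsilon_+=\varepsilon_x$, $\varepsilon_-=\varepsilon_{x+1}$ and $H=\varepsilon_+-\varepsilon_-$. As a function of the variables of this site,

$$
\rho\propto\prod_{i<j}(y_i-y_j)^2\prod_ie^{\mathcal U(y_i)-{\rm tr}F(y_i)S_i},\qquad H=2W+\mathcal U',
$$

where $\mathcal U$ and $F$ are regular at $c$ and depend only on the other sites. The one-site argument uses nothing else. It therefore applies also to the target space $\mathbf Z$, to other graphs without self-links, and to the deformed adjacency matrices of [1].

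Define the matrices

$$
J=\varepsilon_+-F\Psi,\qquad \tilde J=-\varepsilon_--\Psi F,\qquad K=H\Psi-\Psi F\Psi-r\Psi',\tag{5}
$$

and let $[\ \cdot\ ]_-$ denote the principal part at $c$. With $\Psi_i=\sum_{j\ne i}S_j/(y_i-y_j)$ and $F_i=F(y_i)$, we have

$$
\begin{aligned}
\rho\,[J^{ab}]_-&=\sum_i\frac{\partial}{\partial\bar v_i^a}\frac{\bar v_i^b\rho}{z-y_i},\qquad\qquad
\rho\,[\tilde J^{ab}]_-=\sum_i\frac{\partial}{\partial v_i^b}\frac{v_i^a\rho}{z-y_i},\\
\rho\,[K]_-&=\sum_i\Big\{\frac{\partial}{\partial y_i}\frac{S_i\rho}{z-y_i}+\sum_d\frac{\partial}{\partial v_i^d}\frac{v_i^dS_i\rho}{(z-y_i)^2}+\rho\,\frac{(1-S_iF_i)\Psi_i+\Psi_i(1-F_iS_i)}{z-y_i}\Big\}.
\end{aligned}\tag{6}
$$

The first two identities are immediate. For the third, use $S_iBS_i={\rm tr}(BS_i)S_i$, which holds because $S_i$ has rank one. On both sides, divided by $\rho$, the double pole at $y_i$ has coefficient $(r+2-{\rm tr}F_iS_i)S_i$. On both sides the simple pole has coefficient

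$$
\Big(\sum_{j\neq i}\frac2{y_i-y_j}+\mathcal U'(y_i)-{\rm tr}F'(y_i)S_i\Big)S_i+2\Psi_i-S_iF_i\Psi_i-\Psi_iF_iS_i .
$$

The last term of (6) is also a total derivative in $v_i$ and $\bar v_i$, since $\Psi_i$ does not depend on them. Its poles at $y_i=y_j$ are cancelled by $\rho$.

The three expressions (5) fit into one operator. With $D=r\partial_z$ and $\Lambda(B)=\begin{pmatrix}1&0\\B&1\end{pmatrix}$, multiplication gives

$$
\mathcal D\equiv\Lambda(\Psi)\begin{pmatrix}D+\varepsilon_+&F\\0&D+\varepsilon_-\end{pmatrix}\Lambda(-\Psi)=D+\begin{pmatrix}J&F\\K&-\tilde J\end{pmatrix}.\tag{7}
$$

By (6), for every $O$ that does not depend on the variables of the site,

$$
\langle O\,[\mathcal D]_-\rangle=0 .\tag{8}
$$

The Virasoro constraint is $\langle[T]_-\rangle=0$, where $T=\frac12(\varepsilon_+^2+\varepsilon_-^2)-{\rm tr}F'\Psi$. Indeed $\rho[T]_-=\sum_i\partial_{y_i}\big(\rho/(z-y_i)\big)$.

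To compare with [1], take the strings of length $l$ to be ${\rm Res}\,e^{lz}W$ and ${\rm Res}\,e^{lz}\Psi^T$. The sources play the part of the annihilation operators $\Pi$. The integrals over $(0,\infty)$ in [1] are Laplace representations of the couplings between sites. The string coupling $G$ is removed by rescaling closed and open strings by $G^{1/2}$ and $G^{1/4}$. The residues of $T,J,\tilde J,K$ against $e^{lz}$ then give $\mathcal L$, the two currents $\mathcal J,\mathcal J^*$, and $\mathcal K$, with the potential terms retained.

One term differs. The last term of $K$ contributes $r\sqrt G\,l\,\Psi^{ab}(l)$ to $\mathcal K^{ab}(l)$, and this is not displayed in [1]. It has the form of the terms produced by reordering the products $\mathcal J\Psi$ there. It is required by (6), and it fixes the level below.

We now turn the constraints into operators. For a source $s(z)=\sum_{k\ge0}s_k(z-c)^k$, let $\delta/\delta s=\sum_{k\ge0}(z-c)^{-k-1}\partial/\partial s_k$. We introduce one more matrix source $h(z)$, on which the one-site partition function does not depend, and set

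$$
\varepsilon_\pm=\varphi_\pm'+\frac{\delta}{\delta\varphi_\pm},\qquad F^{ab}=f^{ab}+\frac{\delta}{\delta h^{ba}},\qquad\Gamma^{ab}=h^{ab}-\frac{\delta}{\delta f^{ba}}.\tag{9}
$$

The other sites only shift $\varphi_\pm$ and $f$ by series in their own variables, which does not affect commutators. The $\varepsilon_\pm$ are free bosons and $(F,\Gamma)$ is a $\beta\gamma$ system. For constant matrices $q,q'$ write $F_q={\rm tr}\,qF$, and similarly for the other fields. With $u=z-w$, the contractions are

$$
F_q(z)\Gamma_{q'}(w)\sim\frac{{\rm tr}\,qq'}u,\qquad\Gamma_q(z)F_{q'}(w)\sim-\frac{{\rm tr}\,qq'}u,\qquad\varepsilon_\pm(z)\varepsilon_\pm(w)\sim\frac1{u^2}.
$$

Replace $\Psi$ by $\Gamma$ in (5), (7) and $T$, put all derivatives to the right, and call the resulting operator (7) $D+I(z)$. The modes of a field are defined by $B(z)=\sum_kB_{(k)}(z-c)^{-k-1}$.

The modes of $F$ and ${\rm tr}\,I$ with $k\geq0$ annihilate a functional exactly when it is independent of $h$ and of $\varphi_++\varphi_-$. On such a functional, $D+I$ inserts $\Lambda(h)\mathcal D\Lambda(-h)$. Since $\Lambda(h)$ is regular and invertible, the conditions $I_{(k)}Z=0$, $k\ge0$, say precisely that these two sources decouple and that the S-D equations (6) hold.

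The operator products follow from Wick's theorem. The field $F$ has no singularity with itself, and

$$
\begin{aligned}
J_q(z)F_{q'}(w)&\sim\frac{F_{q'q}}u, &J_q(z)J_{q'}(w)&\sim\frac{J_{[q',q]}}u+\frac{{\rm tr}\,q\,{\rm tr}\,q'-r\,{\rm tr}\,qq'}{u^2},\\
J_q(z)\tilde J_{q'}(w)&\sim-\frac{{\rm tr}\,q\,{\rm tr}\,q'}{u^2},\quad &F_q(z)K_{q'}(w)&\sim\frac{J_{q'q}+\tilde J_{qq'}}u-\frac{r\,{\rm tr}\,qq'}{u^2}.
\end{aligned}
$$

In $J_q(z)K_{q'}(w)$ the single contractions give

$$
-\frac{{\rm tr}\,q'(H\Gamma-\Gamma F\Gamma)q}u+\frac{r\,{\rm tr}\,q'\Gamma(z)q+{\rm tr}\,q\;\Gamma_{q'}(w)}{u^2}.
$$

The double contractions give $-\big[r\,{\rm tr}\,q'\Gamma(w)q+{\rm tr}\,q\;\Gamma_{q'}(w)\big]/u^2$. The singular part of the sum is $-K_{qq'}/u$.

In $K_q(z)K_{q'}(w)$ the terms with an explicit $1/u$ cancel at $z=w$ by cyclicity of the trace. The contraction of $H$ with $H$ gives $2\Gamma_q(z)\Gamma_{q'}(w)/u^2$, which cancels the double-trace part of the double contractions. The rest of the double contractions and the terms from $r\Gamma'$ add up to

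$$
\frac r{u^2}\,{\rm tr}\big[q\,(\Gamma(z)-\Gamma(w))\,q'\,(\Gamma(z)-\Gamma(w))\big],
$$

which is regular.

The remaining products follow from the symmetry $\Gamma\to\Gamma^T$, $F\to F^T$, $\varepsilon_+\leftrightarrow-\varepsilon_-$. It exchanges $J$ with $\tilde J^T$ and transposes $K$. Altogether, with indices running from $1$ to $2r$,

$$
I_{ij}(z)I_{km}(w)\sim\frac{\delta_{jk}I_{im}(w)-\delta_{im}I_{kj}(w)}{z-w}+\frac{-r\,\delta_{im}\delta_{jk}+\delta_{ij}\delta_{km}}{(z-w)^2}.\tag{10}
$$

This is $\widehat{sl}(2r)$ at level $-r$ together with a free boson. The realization is the parabolic Wakimoto realization discussed by Arakawa, Futorny and Křižka [11]. In the length representation, $I_{ij}(l)={\rm Res}\,e^{lz}I_{ij}(z)$, the constraints obey

$$
[I_{ij}(l),I_{km}(l')]=\delta_{jk}I_{im}(l+l')-\delta_{im}I_{kj}(l+l').\tag{11}
$$

The Virasoro generator is not independent. Let $(I_{ij}I_{ji})$ be the constant term of the operator product, summed over $i,j$. The uncontracted terms give $r(\varepsilon_+^2+\varepsilon_-^2)-2r\,{\rm tr}F\Gamma'$. The contractions in ${\rm tr}JJ$ and in ${\rm tr}\tilde J\tilde J$ each add $r\,{\rm tr}(F\Gamma'-F'\Gamma)$. Those in ${\rm tr}K(z)F(w)$ add $\partial(2r\,{\rm tr}F\Gamma-r^2H)$, and no other contraction has a constant term. Hence

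$$
T=\frac1{2r}(I_{ij}I_{ji})+\frac12\,\partial\,{\rm tr}(J+\tilde J).\tag{12}
$$

For any two fields,

$$
(BC)_{(k)}=\sum_{j<0}B_{(j)}C_{(k-j-1)}+\sum_{j\ge0}C_{(k-j-1)}B_{(j)},\tag{13}
$$

and finitely many terms contribute at each order in $\hbar$ and in the sources. If the non-negative modes of $B$ and $C$ annihilate $Z$, then so do those of $(BC)$ and $\partial B$. We have obtained the first result.

*(A) At each site, the open string constraints are the vacuum conditions of the affine algebra (10). They close with the constant structure coefficients (11), and they imply the Virasoro constraints.*

The structure functions of [1, 7] appear when $h$ is discarded. Write $\pi=(\delta/\delta h)^T$, and mark by a superscript $0$ the operators at $h=\pi=0$. For regular $q(z)$ put $K[q]={\rm Res}\,{\rm tr}\,qK$. Then

$$
K[q]=K^0[q]+{\rm Res}\,{\rm tr}\,q(hJ^0+\tilde J^0h)-{\rm Res}\,{\rm tr}(\Psi q\Psi\,\pi)+\cdots,
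$$

where the omitted terms are at least quadratic in $(h,\pi)$. Apply $[K[q],K[q']]=0$ to a functional independent of $h$, and then set $h=0$. Only the contraction of $\pi$ with $h$ survives, and we find

$$
[K^0[q],K^0[q']]={\rm Res}\,{\rm tr}\,q'\big(Y_qJ^0+\tilde J^0Y_q\big)-(q\leftrightarrow q').\tag{14}
$$

Here $Y_q$ is the regular part of $\Psi q\Psi$, and as an operator it acts last. For $q=e^{lz}q_0$,

$$
Y_q=\int_0^l\!ds\int_0^{l-s}\!dt\;\Psi(s)\,q_0\,\Psi(t)\,e^{(l-s-t)z}.
$$

This is the double integral in the commutator $[\mathcal K,\mathcal K]$ of [1]. The constraints $J,\tilde J,T$ have no term proportional to $h$ alone, which explains why only commutators involving $\mathcal K$ contain the string field.

We now combine the sites of the $A_n$ chain. Put

$$
E_x=\begin{pmatrix}0&1\\D+\varepsilon_x&0\end{pmatrix},\qquad
\mathcal M=\Lambda(F_{n+1})E_{n+1}\Lambda(F_n)E_n\cdots\Lambda(F_1)E_1\Lambda(F_0),\tag{15}
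$$

where $F_0$ and $F_{n+1}$ are given by (4) with arbitrary polynomials $f_0$ and $f_{n+1}$. Direct multiplication shows that

$$
\Lambda(\Psi_x)\,E_{x+1}\Lambda(F_x)E_x\,\Lambda(-\Psi_x)=\mathcal D_x .\tag{16}
$$

This is a chiral analogue of the factorization of oscillator Lax matrices and of the refactorization maps of Adler and of Noumi and Yamada [14]. We use it in the way neighbouring factors are paired in the ordinary Miura transformation [15].

Let $x_1<\dots<x_k$ be the sites of one parity, and let $c$ be their common saddle point. Since $\Lambda(F_{x+1})=\Lambda(-\Psi_{x+2})\Lambda(f_{x+1})\Lambda(\Psi_x)$, eq. (16) gives

$$
\mathcal M=\mathcal M_L\;\mathcal D_{x_k}\Lambda(f_{x_k-1})\,\mathcal D_{x_k-2}\cdots\Lambda(f_{x_1+1})\,\mathcal D_{x_1}\;\mathcal M_R .\tag{17}
$$

The right factor is $\mathcal M_R=\Lambda(f_0)$ if $x_1=1$, and $\Lambda(f_1)E_1\Lambda(F_0)$ if $x_1=2$. The left factor is $\mathcal M_L=\Lambda(f_{n+1})$ if $x_k=n$, and $\Lambda(F_{n+1})E_{n+1}\Lambda(f_n)$ if $x_k=n-1$.

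Both end factors are regular at $c$ and independent of the sites $x_1,\dots,x_k$. Among these sites, $\mathcal D_x$ depends only on $x$. Split each $\mathcal D_x$ into its regular and principal parts at $c$, and expand (17). A term containing $[\mathcal D_x]_-$ has zero expectation value by (8), because its other factors do not involve the site $x$. The one remaining term is regular at $c$. The argument applies to both parities, and $\mathcal M$ has no other poles. Therefore, for all sources,

$$
\text{every coefficient of the differential operator }\langle\mathcal M\rangle\text{ is a polynomial in }z.\tag{18}
$$

The constraints (8) require the principal parts at $+\frac12$ and $-\frac12$ to be separated. Eq. (18) does not: it is a set of polynomial relations among the moments at $z=\infty$.

To identify the algebra, let $n=2k-1$. We parametrize the sources of the even sites by $f_x=h_{x-1}-h_{x+1}$, which is no restriction, and choose $f_0=-h_1$ and $f_{n+1}=h_n$. For each odd $x$, form the free fields (9) from $(\varphi_x,\varphi_{x+1},f_x,h_x)$, now expanding about $z=0$ in the sources.

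Acting on $Z$, the derivative $\delta/\delta\varphi_x$ inserts $W_x-W_{x-1}$, and $(\delta/\delta h_x)^T$ inserts $\Psi_{x-1}-\Psi_{x+1}$. These fields therefore reproduce (4). They give $k$ mutually commuting copies $I_x$ of (10), and by (17) the insertion of $\mathcal M$ is the operator

$$
(D+I_n)(D+I_{n-2})\cdots(D+I_1)=D^k+\sum_{s=1}^kD^{k-s}\,\mathcal W^{(s)}.\tag{19}
$$

We use the following theorem of Arakawa and Molev [12], in the conventions of section 4 of Kodera and Ueda [13]. Take $k$ commuting copies $I^{[s]}$ of the universal $gl(m)$ current algebra (10), with $-r$ replaced by $\alpha$. The entries of the coefficients of $(-\alpha\partial+I^{[1]})\cdots(-\alpha\partial+I^{[k]})$ then freely generate the $W$-algebra of $gl(mk)$, at level $\alpha-m(k-1)$, for the nilpotent element with $m$ Jordan blocks of size $k$.

In our case $m=2r$ and $\alpha=-r$, so $-\alpha\partial$ is exactly $D$. Eq. (18) says that the non-negative modes of all $\mathcal W^{(s)}_{ij}$ annihilate $Z$, and (13) extends this to every field they generate. The proof of (18) did not use the equality of the matrix sizes, so a chain of even length may be treated by adding an empty site.

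*(B) Eq. (18) holds for all $n$, $r$ and $N$. For odd $n$, the partition function is annihilated by the non-negative modes of the rectangular $W$-algebra of $gl(r(n+1))$, at level $-rn$, with $2r$ Jordan blocks of size $(n+1)/2$. For even $n$ the same holds with $n$ replaced by $n+1$.*

For example, on the Ising diagram $A_3$ the two $2r\times2r$ matrices $I_1+I_3$ and $I_3I_1+rI_1'$ have polynomial expectation values.

Next we show that no information is lost in (18). Treat the moments

$$
m_{xj}=\sum_i(y_{xi}-c_x)^j,\qquad s_{xj}=\sum_iS_{xi}(y_{xi}-c_x)^j
$$

as independent variables of weights $j$ and $j+1$, with $m_{x0}=N$. Call a linear functional on polynomials in the moments *perturbative* if its value on each monomial of weight $w$ is a power series of order $O(\hbar^w)$. The expectation value of the model is of this kind. Sources are included by inserting their exponential.

Suppose a perturbative functional satisfies (18) for all sources. A polynomial can have any prescribed Taylor coefficients, up to any finite order, at both $\pm\frac12$. High moments are of high order in $\hbar$. We may therefore vary the germs of the sources at the two points independently.

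Now $U_x$ and $f_x$ enter the functional only through their germs at $c_x$, whereas the principal part of $\mathcal M$ at $c$ involves only germs at $c$. In the regularity condition for (17) at $c$, this allows three operations.

1. We may set to zero the germs at $c$ of all the $f$'s that stand outside the $\mathcal D$'s.
2. We may add an arbitrary constant $p_x$ to both $\varepsilon$'s in $\mathcal D_x$, which adds $p_x$ to $\mathcal D_x$. We may likewise add a constant to an $\varepsilon$ in an end factor.
3. By differentiating with respect to the germs at $-c$, we may insert any polynomial in the moments of the sites of the other parity. This removes the outer factors $\Lambda(-\Psi_1)$ and $\Lambda(\Psi_n)$ when they occur.

Taking the coefficient of $\prod_{x'\ne x}p_{x'}$, we learn that $\mathcal D_x$ has a regular expectation value at $c$, possibly after multiplication by $E_1$ on the right and by $E_{n+1}$ on the left.

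These last factors can be removed. For any block matrix $B$, the second block column of $BE_1$ is the first block column of $B$. The coefficient of the added constant in the first block column of $BE_1$ is the second block column of $B$. The same argument with rows removes $E_{n+1}$. Thus $\langle[\mathcal D_x]_-\rangle=0$ for every site and all sources, and by (12) the Virasoro constraints hold as well.

These equations have only one perturbative solution. Divide the value of each monomial by $\hbar^w$, and let $O$ be a monomial. By (3), $f_x(c_x)$ is invertible and of order $\hbar^{-1}$, and $U_x''(c_x)=-N/g^2$. Hence the $J$ constraint expresses the normalized value of $s_{xj}O$ through those of monomials of lower weight, plus terms with an extra power of $\hbar$. The Virasoro constraint does the same for $m_{x,j+1}O$. Induction on the order in $\hbar$, and within each order on the weight, fixes all values in terms of $\langle1\rangle$.

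*(C) Among perturbative functionals, the $W$-constraints (18) are equivalent to the S-D equations of all sites. They determine the partition function up to normalization.*

Finally, take $N\to\infty$ at fixed $r$, and denote by hats the planar values of $W/N$, $\varepsilon/N$, $\Psi/\sqrt N$ and $F/\sqrt N$. The planar open string equations of [4, 5] are non-linear integral equations, which have been solved in the scaling region [4, 16].

Add $Np$ to every $\varphi_x'$, which does not change $\rho$, and conjugate (15) by ${\rm diag}(1,\sqrt N)$. The derivative is then suppressed by $1/N$, and expectation values factorize. Let $\hat{\mathcal M}(z,p)$ be the product (15) with $D$ replaced by $p$, with planar values for the fields, and with $f_0=0$. By (18), its entries lie in $\mathbb K[z,p]$, where $\mathbb K$ is the fraction field of formal series in the couplings. Moreover

$$
\det\hat{\mathcal M}(z,p)=\pm\prod_{x=1}^{n+1}\big(p+\hat\varepsilon_x(z)\big)^r ,\tag{20}
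$$

so the $\hat\varepsilon_x$ are algebraic over $\mathbb K(z)$.

They are also distinct. For indices of opposite parity, (3) shows that their polynomial parts differ. Suppose that $\hat\varepsilon_x=\hat\varepsilon_{x'}$ with $x<x'$ of equal parity. Comparing poles at $\pm\frac12$ gives $\hat W_x=\hat W_{x'}$ and $\hat W_{x-1}=\hat W_{x'-1}$. If $x>1$, subtracting the planar Virasoro equations of the sites $x-1$ and $x'-1$ yields

$$
\big[\hat W_{x-1}\,(\hat W_{x-2}-\hat W_{x'-2})\big]_-=0 .
$$

Put $z=c_{x-1}+\hbar\zeta$. If the difference in brackets were nonzero, its lowest term in $\hbar$ would be a nonzero polynomial in $\zeta$ orthogonal to all polynomials for the semicircle law, which is impossible. So $\hat W_{x-2}=\hat W_{x'-2}$. Repeating this step, we reach $\hat W_{x'-x}=\hat W_0=0$, contrary to $\hat W_{x'-x}\sim1/z$.

Now put $\hat{\mathcal M}_x=\Lambda(\hat F_{n+1})\hat E_{n+1}\cdots\Lambda(\hat F_x)\hat E_x\Lambda(-\hat\Psi_x)$, so that $\hat{\mathcal M}_1=\hat{\mathcal M}$. At $p=-\hat\varepsilon_x$ every factor except $\hat E_x$ is invertible. Therefore

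$$
\ker\hat{\mathcal M}_x\big|_{p=-\hat\varepsilon_x}=\Big\{\begin{pmatrix}\xi\\\hat\Psi_x\xi\end{pmatrix}\Big\},\qquad
\hat{\mathcal M}_{x+1}=\hat{\mathcal M}_x\,\Lambda(\hat\Psi_x)\,\hat E_x^{-1}\,\Lambda(-\hat f_x-\hat\Psi_{x-1}),\tag{21}
$$

where $\xi$ runs over all $r$-component columns. The kernel of a matrix is defined over the field of its entries. Hence (21) determines $\hat\Psi_1,\hat\Psi_2,\dots$ in turn by linear algebra, and the entries of $\hat\Psi_x$ lie in $\mathbb K(z,\hat\varepsilon_1,\dots,\hat\varepsilon_x)$.

*(D) For arbitrary couplings $g$ and $g_B^a$, the open string disc amplitude $\hat\Psi_x$ is a rational function of $z$ and of the closed string disc amplitudes $\hat W_1,\dots,\hat W_x$. Its entries are algebraic over $\mathbb K(z)$, of degree at most $(n+1)!/(n+1-x)!$.*

To summarize, the Virasoro algebra, the $SU(r)$ current algebra and the generator $\mathcal K$ of [1] all come from one $sl(2r)$ current algebra at level $-r$ and a decoupled boson. The field dependence of their commutators results from omitting half of a $\beta\gamma$ system. On the $A_n$ chain these currents combine into a complete set of $W$-constraints for open and closed strings together. The identities hold at finite $N$ to all orders in the couplings, and their form does not depend on the potentials, but we have not constructed the double scaling limit itself. Result (A) holds for general target spaces, including $\mathbf Z$, while (B)–(D) have been proved for finite $A_n$ chains. It would be interesting to extend the Miura operator to the $D$ and $E$ diagrams and to non-orientable strings.
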